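\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\DeclareMathOperator{\UA}{UA}

\begin{document}
\title[Finding the seed by walking around the tree]{On Finding The Seed Of A
Uniform Attachment Tree By Walking Around It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 05C80}
\keywords{Random trees, seed tree, root finding, uniform attachment, Euler tour.}

\begin{abstract}
  We give a short, elementary proof of the theorem of Devroye and Reddad on
  the size of vertex confidence sets that meet the seed of a uniform
  attachment tree. The proof cuts a walk around the tree into equal arcs,
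  and it halves the exponent in their bound. We show that the new exponent
  is best possible, and we also give short proofs of stronger forms of two
  of their other upper bounds.
\end{abstract}

\maketitle

\section{Introduction}

A network that grows one node at a time is usually observed late, when the
order of arrival has been lost. Network archaeology asks how much of the early
history can still be read from the final shape. In the basic model, we start
from a fixed tree $S$, the \emph{seed}, and repeatedly join a new vertex to a
uniformly chosen old one until the tree $T$ has $n$ vertices. An algorithm is
shown $T$ without its labels, and must return a short list of vertices that is
likely to meet the seed.

Suppose that $S$ has $k$ vertices and $\ell$ leaves. Let $K^*(k,\ell,\eps)$ be
the least $K$ for which some algorithm returns a set $H$ of at most $K$
vertices with
\[
  \Pr\{V(S)\cap H\neq\emptyset\}\ge 1-\eps
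\]
for every such seed and every $n\ge k$. Define $K(k,\ell,\eps)$ in the same way
for the event $V(S)\subseteq H$. The first main theorem of Devroye and
Reddad~\cite[Theorem~1.1]{DR} states that, for universal constants
$c,\eps_0>0$ and all $\eps\le\eps_0$,
\begin{equation}\label{eq:DR}
  K^*(k,\ell,\eps)\le c\,(1/\eps)^{2/k}\log(1/\eps).
\end{equation}
Our main purpose is to give a simpler proof of \eqref{eq:DR}. The proof yields
the following.

\begin{thm}\label{thm:main}
  For all $k$, $\ell$ and $\eps\le 1/e$,
  \[
    K^*(k,\ell,\eps)\le 150\left(\frac{\log(1/\eps)}{\eps}\right)^{1/k}
    \le 150\,(1/\eps)^{2/k}.
  \]
\end{thm}

The algorithm walks around $T$, cuts the walk into $K$ equal arcs, and keeps
the highest vertex of each arc. In any tree, this can miss $S$ only if at most
two components of $T-S$ hold nearly all the vertices. A direct count shows
that this is unlikely, and there is nothing else in the proof.

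The same count leads to a bound that is better when $k$ is fixed.

\begin{thm}\label{thm:subpoly}
  There is a universal constant $c\ge1$ such that, for all $k$, $\ell$ and
  $\eps\le1/e$,
  \[
    K^*(k,\ell,\eps)\le\exp\left\{c\sqrt{\log(1/\eps)}\right\}.
  \]
\end{thm}

This contains \cite[Theorem~1.2]{DR}, where the exponent has order
$\log(1/\eps)/\log\log(1/\eps)$ in the range of $k$ allowed. Using
Theorem~\ref{thm:subpoly} when $\log(1/\eps)\ge c^2k^2$ and
Theorem~\ref{thm:main} otherwise, we also get
$K^*(k,\ell,\eps)=O((1/\eps)^{1/k})$ uniformly in $k$ and $\ell$. No smaller
power of $(1/\eps)^{1/k}$ will do.

\begin{thm}\label{thm:lower}
  For every integer $m\ge2$ and all sufficiently large $k$, there is an $\ell$
  such that $K^*(k,\ell,(3m)^{-k})\ge m$.
\end{thm}

In particular, the bound $K^*\le c_1\exp\{c_2\sqrt{\log(1/\eps)/k}\}$, asked
for in the second open problem of \cite{DR}, does not hold with universal
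constants. Our last result removes the factor
$\min\{\log(k\ell/\eps),K^*(k,\ell,\eps/2)\}$ from \cite[Theorem~1.5]{DR}.

\begin{thm}\label{thm:whole}
  For all $k\ge2$, $\ell$ and $\eps<1$,
  \[
    K(k,\ell,\eps)\le k+2k\ell/\eps.
  \]
\end{thm}

\subsection{Related work}

Root estimation in uniform attachment trees goes back to Haigh~\cite{haigh}.
For $k=1$, Bubeck, Devroye, and Lugosi~\cite{BDL} found confidence sets whose
size does not depend on $n$, by ranking the vertices either by Jordan
centrality or by the rumor centrality of Shah and Zaman~\cite{SZ}. They also
proved a lower bound of the form $\exp\{c\sqrt{\log(1/\eps)}\}$.
Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu~\cite{ABFKLT} matched
it, so the case $k=1$ of Theorem~\ref{thm:subpoly} is their theorem. Coll
Josifov, Devroye, and Lugosi~\cite{CDL} and B\"aumler, Briend, and
Jorritsma~\cite{BBJ} showed that $O(1/\eps)$ vertices suffice for Jordan
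centrality; Theorem~\ref{thm:whole} is a seeded analogue.

Bubeck, Eldan, Mossel, and R\'acz~\cite{BEMR} showed that the seed has a
lasting influence on the tree, and Lugosi and Pereira~\cite{LP} studied the
recovery of paths, stars and random seeds. The only earlier proof of
\eqref{eq:DR} that we know of is the one in \cite{DR}, which extends the
analysis of Jordan centrality in \cite{BDL}. It compares a centroid of the
seed with all late vertices, by means of two applications of the limit theorem
for P\'olya urns, a stochastic ordering of beta laws, Stirling's bounds, and a
tuned threshold. Our proof needs none of these, and works directly at each
finite $n$.

Its two ingredients are classical in other settings. Walking around a tree is
the Euler tour technique of Tarjan and Vishkin~\cite{TV}. Cutting a tree into
small pieces with at most two points of attachment is familiar from parallel
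tree contraction, and Lemma~\ref{lem:tour} is a variant of the decomposition
of Gazit, Miller, and Teng~\cite{GMT}. Lemma~\ref{lem:count} is the factorial
moment formula for the Ewens distribution with parameter $k$~\cite{ewens,ABT},
which appears because contracting the seed gives a Hoppe tree~\cite{LN}. We
prove both lemmas in full. What we believe to be new is their use in seed
finding, in place of a centrality ranking.

\subsection{Content of the paper}

Section~\ref{sec:upper} is the entire proof of Theorem~\ref{thm:main}, and it
relies on no later section. Theorems~\ref{thm:subpoly}, \ref{thm:lower}
and~\ref{thm:whole} are proved in Sections~\ref{sec:subpoly}, \ref{sec:lower}
and~\ref{sec:whole}, with the help of three standard facts proved in
Appendix~\ref{app}. We do not revisit the lower bounds of \cite{DR}, or its
results on stars and on seeds whose internal vertices are known.

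\subsection{Notation and background}

Logarithms are natural, and $|T|$ is the number of vertices of $T$. The seed
has vertices $u_1,\dots,u_k$. For $k<i\le n$, the vertex $u_i$ picks its
\emph{parent} uniformly from $u_1,\dots,u_{i-1}$, independently of all other
choices. We write $T\sim\UA(n,S)$ for the result, or $T\sim\UA(n)$ when $k=1$.
There are $(n-1)!/(k-1)!$ equally likely outcomes. Vertices with smaller
indices are \emph{older}.

A \emph{subtree} is a connected subgraph. For a subtree $F$ of $T$, the tree
$(T,F)_{v\downarrow}$ is rooted at $v$ and consists of the vertices whose path
to $F$ contains $v$. A \emph{branch} is a component of $T-S$. Our upper bounds
hold however the algorithms make their arbitrary choices.

\section{Finding one vertex of the seed}

\subsection{An upper bound}\label{sec:upper}

Fix an integer $K\ge9$. If $n\le K$, let $H_K(T)=V(T)$. Otherwise, define
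$H_K(T)$ as follows.
\begin{enumerate}[label=(\roman*)]
\item Root $T$ at an arbitrary vertex and walk around it in depth-first order.
  This closed walk has $2(n-1)$ steps and crosses every edge twice.
\item Cut the walk into $K$ consecutive \emph{arcs} whose numbers of steps
  differ by at most one. Each arc has between $2n/K-2$ and $3n/K$ steps.
\item Let $H_K(T)$ consist of the \emph{top} of each arc, that is, its vertex
  closest to the root.
\end{enumerate}
This takes $O(n)$ time and uses neither $k$ nor $\ell$.

\begin{prop}\label{prop:main}
  For every seed $S$ with $k$ vertices, every $n\ge k$ and every $K\ge9$,
  \[
    \Pr\{V(S)\cap H_K(T)=\emptyset\}\le(18/K)^k\log K.
  \]
\end{prop}

Theorem~\ref{thm:main} follows. Indeed, put $L=\log(1/\eps)\ge1$ and
$K=\lfloor150(L/\eps)^{1/k}\rfloor$. Then $(18/K)^k\le\eps/(8L)$ and
$\log K\le\log150+2L\le8L$.

The proposition rests on two lemmas, the first of which is deterministic.

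\begin{lem}\label{lem:tour}
  If $H_K(T)$ misses a subtree $S$, then there are one or two components of
  $T-S$, each with at least $n/K$ vertices, which together contain all but at
  most $3n/K$ vertices of $T$.
\end{lem}
\begin{proof}
  The root is the top of the first arc, so it is not in $S$. Let $e$ be the
  first edge on the path from $S$ to the root. If an arc visits a vertex of
  $S$, then its top is an ancestor of that vertex and lies outside $S$, so the
  arc crosses $e$. As $e$ is crossed only twice, \emph{at most two arcs visit
  $S$}.

  Delete these arcs from the closed walk. What remains is one or two walks,
  each made of whole arcs and each staying within a component of $T-S$. A
  component with $a$ vertices carries exactly $2(a-1)$ steps of the closed
  walk. Each of our components carries a whole arc, so it has $a\ge n/K$. If
  they leave out $r$ vertices, then they leave out at least $2r$ steps. These
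  steps all lie in the deleted arcs, so $2r\le6n/K$.
\end{proof}

\begin{lem}\label{lem:count}
  Let $a_1,\dots,a_j\ge1$ and $r=n-a_1-\dots-a_j\ge k$. The expected number of
  $j$-tuples of distinct branches of sizes $a_1,\dots,a_j$ is
  \[
    \frac{k^j}{a_1\cdots a_j}\prod_{i=1}^{k-1}\frac{r-i}{n-i}
    \le\frac{k^j}{a_1\cdots a_j}\left(\frac rn\right)^{k-1}.
  \]
\end{lem}
\begin{proof}
  There are $(n-k)!/((r-k)!\,a_1!\cdots a_j!)$ choices for the vertex sets. A
  set of size $a$ forms a branch in $k(a-1)!$ ways: its oldest vertex picks a
  parent in $S$, and every other member picks an older member. The vertices
  outside these sets pick their parents among themselves in $(r-1)!/(k-1)!$
  ways. Multiply, and divide by $(n-1)!/(k-1)!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  We may assume that $n>K$. If $S$ is missed, consider the branches given by
  Lemma~\ref{lem:tour}. They leave out $r$ vertices, where
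  $k\le r\le3n/K\le n/3$, so the largest has size $a\ge n/3$. The other, if
  there is one, has size $b\in[n/K,n/2]$. Since $r$ and $b$ determine $a$,
  Lemma~\ref{lem:count} bounds the probability of failure by
  \[
    \sum_{k\le r\le 3n/K}\left(\frac rn\right)^{k-1}\frac3n
    \Biggl(k+\sum_{n/K\le b\le n/2}\frac{k^2}{b}\Biggr)
    \le3\left(\frac3K\right)^k\bigl(k+k^2\log K\bigr),
  \]
  where we used $\sum_b1/b\le1/2+\log(K/2)\le\log K$. Finally,
  $3(k+k^2\log K)\le6k^2\log K\le6^k\log K$.
\end{proof}

\subsection{A subpolynomial upper bound}\label{sec:subpoly}

Let $H_{\varphi;K}(T)$ consist of the $\min\{K,n\}$ vertices with the smallest
values of
\[
  \varphi(u)=\prod_{v\ne u}|(T,u)_{v\downarrow}|.
\]
This is the rumor centrality algorithm used in \cite{BDL,DR,ABFKLT}. As in
\cite{ABFKLT}, we show that the vertices which beat the seed have a large
product of subtree sizes along their ancestral line, and then count such
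vertices. Here both steps come from one formula, \eqref{eq:paths} below,
together with an induction on moments in the manner of Khas'minskii's
lemma~\cite{khas}.

\begin{prop}\label{prop:subpoly}
  Let $p\ge1$ be an integer and $\lambda=3(p+12)$. If
  $K\ge2ep\lambda e^{2\sqrt\lambda}$, then
  \[
    \Pr\{V(S)\cap H_{\varphi;K}(T)=\emptyset\}\le2e^{-p}.
  \]
\end{prop}

Taking $p=\lceil\log(2/\eps)\rceil$ gives Theorem~\ref{thm:subpoly}.

\begin{proof}
  For a vertex $v$ of a rooted tree $R$ with $|R|\le n$, let $A(v)$ be the set
  of sizes of the subtrees rooted at $v$ and at its ancestors, the root
  excluded. These sizes are distinct. For $f\ge0$ and $R\sim\UA(m)$, put
  $Z_m=\E\sum_{v\in R}\prod_{a\in A(v)}f(a)$. By Lemma~\ref{lem:count}, the
  root has on average $1/a$ branches of each size $a<m$, and by
  Lemma~\ref{lem:indep} each is a copy of $\UA(a)$. Hence
  $Z_m=1+\sum_{a<m}f(a)Z_a/a$, which gives
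  \begin{equation}\label{eq:paths}
    \E\sum_{v\in R}\prod_{a\in A(v)}f(a)
    =\prod_{a<m}\left(1+\frac{f(a)}a\right)
    \le\exp\Biggl\{\sum_{a<n}\frac{f(a)}a\Biggr\}.
  \end{equation}
  We will twice use that $\sum_{a<n}(a/n)^s/a\le1/s$ for $0<s\le1$. Put
  $W(v)=\prod_{a\in A(v)}a/(2n)$, and call $v$ \emph{heavy} in $R$ if
  $W(v)\ge e^{-\lambda}$. A heavy vertex has depth at most $2\lambda$.

  Call $v\notin S$ a \emph{rival} if $\varphi(v)\le\min_{u\in S}\varphi(u)$.
  If the algorithm fails, there are at least $K$ rivals. Crossing an edge into
  a side with $a$ vertices multiplies $\varphi$ by $(n-a)/a$. So a rival $v$
  in the tree $(T,S)_{u\downarrow}$, where $u\in S$, satisfies
  \begin{equation}\label{eq:rival}
    \prod_{a\in A(v)}\frac a{n-a}\ge1,
  \end{equation}
  and this forces $|(T,S)_{u\downarrow}|>n/2$. Condition on the vertex sets of
  the $k$ trees $(T,S)_{u\downarrow}$, and let $R$ be a largest one. Then $R$
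  contains every rival, and $R\sim\UA(m)$ for some $m\le n$ by
  Lemma~\ref{lem:indep}.

  We first show that all rivals are likely to be heavy. By \eqref{eq:rival}, a
  rival has $W(v)^{-1/3}\le\prod_{a\in A(v)}f(a)$, where
  $f(a)=(2n/a)^{1/3}(a/(n-a))^{2/3}$. Writing $x=a/n$, we have
  \[
    \sum_{a<n}\frac{f(a)}a
    =\frac{2^{1/3}}n\sum_{a<n}\bigl(x(1-x)\bigr)^{-2/3}
    \le\frac2n\sum_{a<n}\bigl(x^{-2/3}+(1-x)^{-2/3}\bigr)\le12.
  \]
  By \eqref{eq:paths} and Markov's inequality, the probability that some rival
  is not heavy is at most $e^{12-\lambda/3}=e^{-p}$.

  It remains to bound the number $N$ of heavy vertices of $R$. Taking
  $f(a)=(a/n)^s$ with $s=1/\sqrt\lambda$ in \eqref{eq:paths} gives, for every
  $m\le n$,
  \[
    \E N\le e^{\lambda s+1/s}=e^{2\sqrt\lambda}=:M.
  \]
  Now fix labelled vertices $v_1,\dots,v_q$ of $R$, where $1\le q<p$, and let
  $F$ be the union of their paths to the root. Condition on $F$ and on the
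  vertex sets of the trees $(R,F)_{w\downarrow}$, $w\in F$. This determines
  whether the $v_i$ are all heavy, and if they are, then
  $|F|\le1+2q\lambda\le2p\lambda$. A heavy vertex of $R$ is also heavy in the
  tree $(R,F)_{w\downarrow}$ containing it, since passing to that tree only
  removes factors smaller than $1$ from $W$. By Lemma~\ref{lem:indep}, these
  are uniform attachment trees, so the conditional mean of $N$ is at most
  $|F|M$. Summing over $v_1,\dots,v_q$ yields
  $\E N^{q+1}\le2p\lambda M\,\E N^q$. Therefore $\E N^p\le(2p\lambda M)^p$,
  and $\Pr\{N\ge K\}\le e^{-p}$ by Markov's inequality.
\end{proof}

\subsection{A lower bound}\label{sec:lower}

We hide the seed among $m-1$ decoys. Lugosi and
Pereira~\cite[Theorem~2]{LP} used one decoy in a similar way for paths.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $\ell$ be the most likely number of leaves of $\UA(k)$, so that it has
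  probability at least $1/k$. Draw $S$ from $\UA(k)$ conditioned to have
  $\ell$ leaves, and let $n=mk+1$. Let $\mathcal E$ be the event that
  \begin{enumerate}[label=(\roman*)]
  \item $u_{k+1}$ attaches to $u_1$, and no later vertex attaches to $S$;
  \item the $m-1$ other components of $T-u_{k+1}$ each have $k$ vertices and
    $\ell$ leaves.
  \end{enumerate}
  The probability of (i) is $k^{-1}\binom{mk}{k}^{-1}\ge k^{-1}(em)^{-k}$.
  Given (i), $T-S$ is a copy of $\UA((m-1)k+1)$ rooted at $u_{k+1}$. By
  Lemma~\ref{lem:count}, it has $m-1$ branches of size $k$ with probability
  $k^{-(m-1)}/(m-1)!$. These are independent copies of $\UA(k)$ by
  Lemma~\ref{lem:indep}, so they all have $\ell$ leaves with probability at
  least $k^{-(m-1)}$.

  Given $\mathcal E$, the $m$ components of $T-u_{k+1}$, rooted at the
  neighbours of $u_{k+1}$, have independent and identically distributed
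  shapes. Once the labels are hidden, each is equally likely to be the seed. A
  set of fewer than $m$ vertices misses one of them, so any algorithm
  returning such a set fails with probability at least
  \[
    \Pr\{\mathcal E\}/m\ge(em)^{-k}k^{-2m}/m!.
  \]
  This exceeds $(3m)^{-k}$ for large $k$. It is an average over $S$, so some
  fixed seed does at least as badly.
\end{proof}

The same bound holds for every $n>mk+1$, since an observer of the smaller tree
can simulate its further growth.

\section{Finding every vertex of the seed}\label{sec:whole}

Call an edge of $T$ \emph{balanced} if it has at least $m$ vertices on each
side, and let $B_m(T)$ be the set of endpoints of balanced edges. This is a
threshold form of the Jordan centrality algorithm of \cite{BDL,DR}.

\begin{prop}
  Let $k\ge2$, $0<\delta<1$ and $m=\lfloor\delta(n-1)\rfloor+1$. With
  probability at least $1-k\ell\delta$, we have $V(S)\subseteq B_m(T)$ and
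  $|B_m(T)|\le k+2/\delta$.
\end{prop}

Theorem~\ref{thm:whole} follows by taking $\delta=\eps/(k\ell)$, and returning
$B_m(T)$ whenever it is small enough.

\begin{proof}
  By Lemma~\ref{lem:sizes}, with probability at least $1-\ell(k-1)\delta$,
  every leaf $u$ of $S$ has $|(T,S)_{u\downarrow}|\ge m$. Every edge of $S$
  has a leaf of $S$ on each side, so it is then balanced. On the other hand,
  each $v\in B_m(T)$ outside $S$ has $|(T,S)_{v\downarrow}|\ge m$. By
  Lemma~\ref{lem:fringe} with $x=1/\delta$, there are fewer than $2/\delta$
  such vertices with probability at least $1-\delta$.
\end{proof}

\section{Open problems}

Two natural questions remain.
\begin{enumerate}[label=\textit{\arabic*.}]
\item \textit{Between the two regimes.} Theorem~\ref{thm:main} has the right
  order, for the worst $\ell$, when $(1/\eps)^{1/k}$ is fixed and $k$ is
  large. By \cite{BDL}, Theorem~\ref{thm:subpoly} has the right form when
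  $k=1$. How does $K^*(k,\ell,\eps)$ behave in between?
\item \textit{The whole seed.} Devroye and Reddad conjecture that
  $K(k,\ell,\eps_0)\ge ck\ell$ for some constants $c,\eps_0>0$ and all large
  $k$ and $\ell$. This would make Theorem~\ref{thm:whole} sharp for small
  fixed $\eps$.
\end{enumerate}

\appendix
\section{Supporting lemmas}\label{app}

Throughout, $T\sim\UA(n,S)$. None of these lemmas is needed for
Theorem~\ref{thm:main}.

\begin{lem}\label{lem:indep}
  Let $F$ be a fixed labelled tree containing $S$. Given that $F\subseteq T$,
  and given the vertex sets of the trees $(T,F)_{w\downarrow}$ for $w\in F$,
  these trees are independent uniform attachment trees, each grown from its
  root $w$. Likewise, given their vertex sets, the branches are independent
  uniform attachment trees.
\end{lem}
\begin{proof}
  The conditioning fixes the parents of the vertices of $F-S$. Of every vertex
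  outside $F$, it says exactly that its parent is an older member of its own
  set. These choices therefore remain independent and uniform. For the second
  claim, let $F$ consist of $S$ and its neighbours.
\end{proof}

\begin{lem}\label{lem:sizes}
  If $k\ge2$, $u\in S$ and $m\ge1$ is an integer, then
  \[
    \Pr\{|(T,S)_{u\downarrow}|<m\}\le\frac{(k-1)(m-1)}{n-1}.
  \]
\end{lem}
\begin{proof}
  The number of outcomes in which the $k$ trees $(T,S)_{u_i\downarrow}$ have
  sizes $n_1,\dots,n_k$ is
  $\frac{(n-k)!}{\prod_i(n_i-1)!}\prod_i(n_i-1)!=(n-k)!$. The sizes thus form
  a uniform composition of $n$ into $k$ positive parts. A given part equals
  $a$ with probability
  $\binom{n-a-1}{k-2}/\binom{n-1}{k-1}\le(k-1)/(n-1)$.
\end{proof}

The last proof uses the classical encoding of $\UA(n)$ by a random
permutation; see Devroye~\cite{devroye} for this way of counting subtrees.

\begin{lem}\label{lem:fringe}
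  Let $1\le m\le n$, and let $X$ be the number of vertices $v\notin S$ with
  $|(T,S)_{v\downarrow}|\ge m$. If $x>(n-m)/m$, then $\Pr\{X\ge2x\}\le1/x$.
\end{lem}
\begin{proof}
  The variable $X$ does not depend on the edges of $S$, so we may take
  $S\sim\UA(k)$. Counting all the vertices other than $u_1$ can only increase
  $X$, so it suffices to treat $T\sim\UA(n)$.

  Build a list starting from $u_1$, by inserting each new vertex just after
  its parent. Then $u_2,\dots,u_n$ appear in uniformly random order, and the
  subtree of $v$ consists of $v$ and the maximal run of younger vertices
  following it. Delete $u_1$ from the list. Then $X$ counts the events
  $\mathcal E_i$, $1\le i\le n-m$, that position $i$ holds the oldest of the
  vertices in positions $i,\dots,i+m-1$. Each has probability $1/m$. For
  $j\ge i+m$, the events $\mathcal E_i$ and $\mathcal E_j$ are independent.
  For $i<j<i+m$,
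  \[
    \Pr\{\mathcal E_i\cap\mathcal E_j\}=\frac1{(j-i+m)m}\le\frac1{m^2}.
  \]
  Hence $\mathbf{Var}\,X\le\E X=(n-m)/m<x$, and Chebyshev's inequality
  finishes the proof.
\end{proof}

\end{document}
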